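\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\De}{D^{\rm eff}}
\newcommand{\Pe}{{\rm Pe}}
\newcommand{\Wb}{\overline{W}}

\title{Insertion work in an active fluid: its statistics, its minimum, and a law for diffusive contact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{Recent simulations show that the work to insert a particle into an active fluid depends on the protocol, has non-Gaussian tails, and does not match the chemical potential inferred from diffusive contact. We show that insertion measurements can nevertheless predict contact. Together with the bulk pressure they fix the densities across a wide interface, and in a dilute fluid they do so alone, through a closed formula valid at any activity. We also obtain the mean and the distribution of the work in a dilute persistent gas, where the tail is exponential or algebraic depending on the protocol. Finally, we prove that at finite density and any activity a prescribed monotone protocol can insert the particle with arbitrarily little work.}

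\begin{document}
\maketitle

\section{Introduction}
In equilibrium, the work needed to change a system slowly tells us how that system behaves in contact with another. The chemical potential is the clearest example. It can be measured by inserting one particle~\cite{Widom}, and it decides how two fluids share their particles. One would like to know how much of this link survives far from equilibrium.

Fluids of self-propelled particles are a natural place to ask~\cite{Bechinger}. For the pressure, the answer is largely known. It generally depends on the confining wall~\cite{SolonNP}, but for torque-free particles with pair forces it is a bulk property and obeys a local force balance~\cite{Takatori,SolonPRL,Fily}.

The chemical potential has proved harder. Candidates have been built from force balance~\cite{Paliwal}, from slow particle exchange~\cite{Guioth} and from effective pair potentials~\cite{Rees}. The first two are known to depend on the interface. Work has its own difficulty, because the quasistatic work in an active system is a line integral whose curvature need not vanish~\cite{Davis,LiTu}. It is path dependent even for an ideal active gas in a box~\cite{LiBox}.

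Cisneros, Solon and Horowitz~\cite{CSH} recently measured the insertion work in simulations of active Brownian particles (ABPs). Two slow protocols gave means that differed by $10.6\%$, and both gave skewed distributions. In diffusive contact with an ideal gas, the chemical potential inferred from the densities fell with density while the work rose. Their theory covers instantaneous insertion, and an immobile probe subject to a fitted pressure. They suggested that the tails come from opposing particles that stay in contact for a persistence time, and they attributed the opposite trends to the structure of the interface.

In this Letter we treat the same model analytically. We first solve the collision of two soft persistent particles. This gives the mean work for a mobile probe, with no fitted constant, and the work distribution for both protocols. We then show that the protocol dependence is as strong as it can be: among protocols that only raise the energy, the infimum of the work is zero.

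We next derive the relation between insertion work and diffusive contact, eqs.~(\ref{eq:law}) and~(\ref{eq:main}). It shows that the opposite trends persist for an arbitrarily smooth interface, where they come from the bulk swim pressure. It also turns the difference between two protocols into a prediction for a steady current.

\section{Setup}
As in ref.~\cite{CSH}, $N$ ABPs with unit friction and no translational noise move in a periodic box of area $L_xL_y$,
\begin{equation}
\dot{\boldsymbol x}_i=v\hat{\boldsymbol u}_i+\boldsymbol F_i,\qquad \dot\theta_i=\sqrt{2D_R}\,\eta_i .
\label{eq:abp}
\end{equation}
Here $\hat{\boldsymbol u}_i=(\cos\theta_i,\sin\theta_i)$, the $\eta_i$ are independent unit white noises, and the forces $\boldsymbol F_i$ derive from the pair potential
\begin{equation}
U(r)=\tfrac12k(\sigma-r)^2\,\Theta(\sigma-r).
\end{equation}
We write $\lambda=(k,\sigma)$, $\rho=N/(L_xL_y)$, $\phi=\pi\rho\sigma^2/4$, $\De=v^2/(2D_R)$ and $\Pe=3v/(\sigma D_R)$. Thus $v\sigma=6\De/\Pe$.

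The probe is one more ABP, placed at random. Its interaction energy $U_p$ is raised from $0$ to $\sum_jU(r_{pj})$ in a time $\tau$, at the cost
\begin{equation}
W=\int_0^\tau\partial_tU_p\,dt .
\end{equation}
The $k$-protocol increases the probe's stiffness linearly at fixed range. The $\sigma$-protocol increases its range linearly at fixed stiffness. For a slow path $\gamma$ of the probe's parameters, the mean work is
\begin{equation}
\Wb_\gamma=\int_\gamma A\cdot d\lambda,\qquad A=\Big\langle\sum_j\partial_\lambda U(r_{pj})\Big\rangle ,
\label{eq:A}
\end{equation}
where $A=(A_k,A_\sigma)$ is a steady-state average. We denote the two slow works by $\Wb_k$ and $\Wb_\sigma$.

Some of our results use one or more of three standard approximations.
\begin{itemize}
\item \textbf{Dilute fluid.} Averages are kept to first order in $\rho$, so only one partner interacts with the probe at a time.
\item \textbf{Persistent gas.} In addition $\Pe\to\infty$ at fixed $\zeta=v/(k\sigma)$. Orientations are then frozen during a collision, and incoming partners are uniform and independent. This is the molecular-chaos assumption of kinetic theory~\cite{Soto}.
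\item \textbf{Wide interface.} When $\lambda$ varies slowly enough in space, local averages are those of the homogeneous fluid at the local $\rho$ and $\lambda$.
\end{itemize}
We say in each case which is used. The result on the minimal work and the sum rule~(\ref{eq:sum}) use none of them.

\section{Particle-Insertion Work}
We begin with the persistent gas. The sliding collision of hard particles is known~\cite{Squires,Pirey,Soto}. The $k$-protocol passes through every stiffness, so we need the collision at finite $k$.

Two particles approach with relative speed $w=v|\hat{\boldsymbol u}_j-\hat{\boldsymbol u}_p|$. Its density is $p(w)=2/(\pi\sqrt{4v^2-w^2})$, with moments $\langle w\rangle=4v/\pi$, $\langle w^2\rangle=2v^2$ and $\langle w^3\rangle=32v^3/(3\pi)$. Measure lengths in units of $\sigma$ and times in units of $\sigma/w$. During overlap, the separation $\boldsymbol r=(x,y)$ obeys
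\begin{equation}
\dot{\boldsymbol r}=\hat{\boldsymbol x}+f\hat{\boldsymbol r},\qquad f=\kappa(1-r),\qquad \kappa=2k\sigma/w .
\end{equation}
By symmetry we take the impact parameter $b$ in $(0,1)$ and write $b=1/\cosh a$.

Set $x=r\tanh s$ and $y=r/\cosh s$. The equations of motion become
\begin{equation}
\dot s=\frac1r,\qquad \frac{d\ln y}{ds}=f,\qquad \dot f=-\kappa(f+\tanh s).
\label{eq:motion}
\end{equation}
The last of these gives $f\le1$. The second is linear in $z=1/y$, since it reads $dz/ds=\kappa(\cosh s-z)$. Starting from $r=1$ at $s=-a$, its solution is
\begin{equation}
\frac1r=1-\frac{e^{-\kappa s}}{\cosh s}\int_{-a}^se^{\kappa u}\sinh u\,du .
\label{eq:orbit}
\end{equation}
The collision ends at the point $s=c\in(0,a)$ where the integral returns to zero. For $\kappa\ne1$ this condition is
\begin{equation}
\cosh c-\kappa\sinh c=e^{-\kappa(a+c)}(\cosh a+\kappa\sinh a).
\label{eq:exit}
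\end{equation}
Hence $\tanh c<1/\kappa$, and $\kappa c\to1$ as $\kappa\to\infty$ at fixed $b$.

The work requires the time integrals of $f$ and $f^2$. From \eq{eq:motion}, $\int f\,ds=\Lambda\equiv\ln(\cosh a/\cosh c)$. Because $dt=(1-f/\kappa)\,ds$, the collision lasts $T=a+c-\Lambda/\kappa$. Multiplying the equation for $\dot f$ by $f$ and integrating gives $\int f^2dt=-\int f\tanh s\,dt=\int(1-\dot x)\,dt$. Therefore
\begin{align}
\int f^2dt&=a-\tanh a+c-\tanh c-\Lambda/\kappa,\label{eq:f2}\\
\int f\,dt&=\Lambda-\frac1\kappa\int f^2dt-\frac1{\kappa^2}\int f^3ds,\label{eq:f1}
\end{align}
where the second line uses $dt=(1-f/\kappa)\,ds$ twice.

Define $I_m(\kappa)=\int_0^1db\int f^mdt$. The averages over $b$ of $a$, $\tanh a$ and $\ln\cosh a$ are $\pi/2$, $\pi/4$ and $1$, so
\begin{equation}
I_2=\frac\pi4-\frac1\kappa+\int_0^1\!db\Big(c-\tanh c+\frac{\ln\cosh c}{\kappa}\Big).
\label{eq:I2}
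\end{equation}
The last term is $O(\kappa^{-3})$ because $\tanh c<1/\kappa$. As $\kappa\to\infty$, $f\to-\tanh s$ on $(-a,0)$. Dominated convergence, with $f\le1$ and $c<a$, then gives
\[
\int_0^1\!db\!\int\! f^3ds\to\int_0^\infty\frac{\tanh^3\!s}{\cosh s}\,ds=\frac23 .
\]
It also gives $\int_0^1\Lambda\,db=1-1/(2\kappa^2)+o(\kappa^{-2})$. Equation~(\ref{eq:f1}) now yields
\begin{equation}
I_1=1-\frac{\pi}{4\kappa}-\frac1{6\kappa^2}+o(\kappa^{-2}).
\label{eq:I1}
\end{equation}

The mean work follows by summing over collisions. In physical units they occur at the rate $2\rho w\sigma\,db\,p(w)\,dw$, with $\partial_\sigma U=wf/2$ and $\partial_kU=\sigma^2f^2/(2\kappa^2)$. Thus
\begin{equation}
A_\sigma=\rho\sigma^2\langle wI_1\rangle,\qquad A_k=\rho\sigma^4\langle I_2/\kappa^2\rangle .
\label{eq:Akin}
\end{equation}
Integrating along each protocol gives, for every stiffness,
\begin{subequations}\label{eq:means}
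\begin{align}
\Wb_\sigma&=\rho\sigma^3\Big\langle\frac{w}{\kappa^3}\int_0^\kappa q^2I_1(q)\,dq\Big\rangle,\\
\Wb_k&=\frac{\rho\sigma^3}{2}\Big\langle w\int_0^\kappa\frac{I_2(q)}{q^2}\,dq\Big\rangle .
\end{align}
\end{subequations}
At fixed $\zeta$, both are proportional to
\begin{equation}
W_*=\frac{4}{3\pi}\rho v\sigma^3=\frac{32}{\pi^2}\,\frac{\phi\De}{\Pe}.
\end{equation}
Since $\kappa\ge1/\zeta$ for all $w$, we may insert eqs.~(\ref{eq:I2}) and~(\ref{eq:I1}) when $\zeta$ is small:
\begin{subequations}\label{eq:stiff}
\begin{align}
\frac{\Wb_\sigma}{W_*}&=1-\frac{3\pi^2}{32}\zeta-\frac{\zeta^2}{3}+o(\zeta^2),\\
\frac{\Wb_k}{W_*}&=\frac32K_1-\frac{3\pi^2}{32}\zeta+\frac{\zeta^2}{2}+o(\zeta^2),
\end{align}
\end{subequations}
where $K_1=\int_0^\infty I_2(q)\,q^{-2}dq$ is a pure number. The $\zeta^2$ terms differ. Whatever the value of $K_1$, the two protocols therefore give different works for every sufficiently stiff potential.

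We have not found $K_1$ in closed form. A coarse quadrature of \eq{eq:I2} by hand gives $I_2/q^2\approx0.26$, $0.20$, $0.16$, $0.12$, $0.09$ at $q=0,\frac12,1,\frac32,2$. The range $q>2$ contributes between $0.267$ and $0.283$, by $0<\tanh c<1/q$. Simpson's rule then gives $\Wb_k/\Wb_\sigma\approx0.9$ for hard disks. This is an estimate and not a bound. It is close in size to the $10.6\%$ gap of ref.~\cite{CSH}, although that was measured at $\phi=0.3$.

As a check, hold the probe fixed. Then $w=v$ and the contact force doubles, so for hard disks $\Wb_\sigma=\frac23\rho v\sigma^3$. This equals the estimate $8\alpha\phi\De/\Pe$ of ref.~\cite{CSH} with $\alpha=2/\pi\approx0.637$, in agreement with the fitted value $0.63$~\cite{Smallenburg}. Releasing the probe multiplies the work by $2/\pi$.

We turn to the fluctuations. Let $\tau$ be long compared with a collision, with any mean number of collisions. The distribution of $w$ does not depend on the probe's heading. The collisions thus form a Poisson process, and $W$ is a compound Poisson variable.

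Consider first the $\sigma$-protocol for hard disks. Equation~(\ref{eq:f1}) gives $\int f\,dt=\ln(1/b)$. A collision at time $t=u\tau$ therefore costs $W_0\,u\ln(1/b)$ with $W_0=\sigma^2/(2\tau)$, whatever the value of $w$. Since $b$ is uniform, $\ln(1/b)$ is a unit exponential variable. Collisions arrive with intensity $2n\,u\,du$, where $n=4\rho v\sigma\tau/\pi$ is their mean number. The whole distribution is then given by
\begin{align}
\ln\big\langle e^{\beta W/W_0}\big\rangle&=2n\int_0^1u\Big(\frac1{1-\beta u}-1\Big)du\nonumber\\
&=-n\Big[1+\frac2\beta+\frac{2\ln(1-\beta)}{\beta^2}\Big],\quad\beta<1.
\label{eq:cgf}
\end{align}
The $m$th cumulant is $2n\,m!\,W_0^m/(m+2)$. The mean is $W_*$, and the skewness is $12/(5\sqrt n)$. For the longest runs of ref.~\cite{CSH}, $n\approx490$ and this formula would give $0.11$.

The tail is exponential for every $n$:
\begin{equation}
\ln{\rm Prob}(W>W')\simeq-2\tau W'/\sigma^2,\qquad W'\to\infty .
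\label{eq:exptail}
\end{equation}
The upper bound is Markov's inequality applied to \eq{eq:cgf} with $\beta$ close to 1. A single collision with $u$ close to 1 gives the matching lower bound.

The $k$-protocol behaves differently. A collision costs $k\sigma^3Q/(2w\tau)$, where $Q(b,\kappa)=\int(1-r)^2dt$ and $\kappa=2k\sigma t/(w\tau)$ is the reduced stiffness at that moment. Trading $t$ for $\kappa$, the intensity of collisions is
\begin{equation}
\frac{\rho\tau}{k}\,w^2p(w)\,dw\,db\,d\kappa,\qquad 0<\kappa<2k\sigma/w .
\label{eq:intensity}
\end{equation}
From $f\le1$ and $T<2a$ we have $Q\le2a\min(1,\kappa^{-2})$. Hence $K_m=\int_0^\infty d\kappa\int_0^1db\,Q^m$ is finite for $m\ge1$, and $m=1$ returns the constant in \eq{eq:stiff}. The variance of $W$ is $K_2\rho k\sigma^6/(4\tau)$ for $\zeta\ll1$. It exceeds that of the $\sigma$-protocol by a factor of order $1/\zeta$.

A collision costs more than $W'$ when $w<k\sigma^3Q/(2\tau W')$. Integrating \eq{eq:intensity} over this range, with $p(0)=1/(\pi v)$, gives the expected number of such collisions. A compound Poisson variable with power-law jumps has a tail asymptotically equal to that expected number~\cite{EGV}. Therefore
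\begin{equation}
{\rm Prob}(W>W')\simeq\frac{K_3\,\rho k^2\sigma^9}{24\pi v\tau^2}\,\frac1{W'^3},\qquad W'\to\infty .
\label{eq:powtail}
\end{equation}

For both protocols, $\tau W$ is a sum of independent terms whose law has finite variance and does not depend on $\tau$. Their mean number is proportional to $\tau$. The standardized distribution thus becomes Gaussian as $\tau\to\infty$, but the far tails never do.

Neither tail involves $D_R$. The exponential one comes from nearly central impacts at any relative heading. The algebraic one comes from nearly \emph{parallel} swimmers, not opposing ones. Both tails refer to the limiting distribution. At finite $\Pe$, for example, the power law is cut off once $w\lesssim v\Pe^{-1/3}$, where reorientation during a collision matters.

Lastly, we ask how small the work can be. Call a protocol monotone if it is prescribed in advance and $\partial_tU_p\ge0$ in every configuration, so that $W\ge0$. In equilibrium, the second law gives $\Wb\ge\mu^{\rm ex}>0$. For \eq{eq:abp}, with any $k$, $v$ and $D_R$, we prove that
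\begin{equation}
\inf_{\rm monotone}\Wb=0
\label{eq:zero}
\end{equation}
in each of the following two cases.
\begin{itemize}
\item[(a)] The density is arbitrary and the probe interacts through pair potentials. We assume that, at fixed potentials, the system relaxes to a steady state independent of its initial condition.
\item[(b)] $\phi<1/4$ and the intermediate probe energy may contain a many-body term. No assumption is needed.
\end{itemize}
The idea is that an ABP is stopped by the slope of a barrier and not by its height, as is well known for active ratchets~\cite{Koumakis,Rodenburg}. A low, steep step around the probe is thus an almost free one-way valve. Unlike an information piston~\cite{Hoek}, it needs no measurement.

Choose $0<\Delta<\sigma/3$, and set $\epsilon=k\Delta^2/2$ and $R=\sigma-2\Delta$. Fix a smooth function $\chi_0$ that equals 1 on $(-\infty,0]$, equals 0 on $[1,\infty)$, and has negative derivative in between. For $0<h<\Delta$, let
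\[
\chi(r)=\chi_0\Big(\frac{r-R}{h}\Big),\qquad S=\sum_j\chi(r_{pj}).
\]
Note that $\epsilon\chi\le U$. The valve is $V=\epsilon S$ in case (a). In case (b) it is $V=\epsilon\min(S,\frac12)$, with no force when $S\ge\frac12$.

With the valve on, the set $\mathcal C=\{S<\frac12\}$ cannot be left. Inside it, the vector $\boldsymbol X$ of all positions obeys $\dot{\boldsymbol X}=\boldsymbol B-\epsilon\nabla S$. Here $\boldsymbol B$ collects the propulsion and the fluid forces, so $|\boldsymbol B|\le B_0=\sqrt{N+1}\,(v+Nk\sigma)$. If $\frac14\le S\le\frac12$, some particle $j$ has $1/(4N)\le\chi(r_{pj})\le\frac12$. Then $|\nabla S|\ge|\chi'(r_{pj})|\ge g_N/h$, with $g_N>0$ independent of $h$. Taking $h<\epsilon g_N/B_0$, we find
\begin{equation}
\dot S\le|\nabla S|\,\big(B_0-\epsilon|\nabla S|\big)<0,\qquad \tfrac14\le S\le\tfrac12 .
\label{eq:valve}
\end{equation}

Moreover, the system enters $\mathcal C$ with probability tending to one. In case (a), a trajectory that starts in $\{S\le\frac14\}$ stays there, by \eq{eq:valve}. The unique steady state is therefore concentrated on that set, and the claim follows.

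In case (b), the probe moves independently of the fluid until it enters $\mathcal C$. A free ABP on a torus is a hypoelliptic and controllable diffusion on a compact space, so its law converges in total variation to the uniform one, uniformly in the starting point. Disks of radius $\sigma$ around the fluid particles cover at most a fraction $4\phi<1$ of the box. There is thus a time within which $\mathcal C$ is entered with probability at least $(1-4\phi)/2$, from any state. Repeating this interval proves the claim.

Now let $\vartheta(r)\in[0,1]$ be smooth, equal to 1 for $r\le R-\Delta$ and to 0 for $r\ge R$. The protocol has four stages, and its linear ramps may be as slow as we like.
\begin{enumerate}
\item Ramp up $V$. This costs at most $N\epsilon$.
\item Wait, so that the system lies in $\mathcal C$ except with probability $p_0$.
\item Ramp up the additional term $\sum_j\vartheta(r_{pj})[U(r_{pj})-\epsilon]\ge0$. It vanishes in $\mathcal C$, where every $r_{pj}>R$. It then costs nothing and leaves \eq{eq:valve} intact. Outside $\mathcal C$ it costs at most $Nk\sigma^2/2$.
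\item Ramp to the final energy. The increment is $\sum_j[(1-\vartheta)U+\vartheta\epsilon]-V$. It is nonnegative because $U\ge\epsilon\chi$ and $\chi\le1$. It is at most $9N\epsilon$ because $U\le9\epsilon$ wherever $\vartheta<1$.
\end{enumerate}
Altogether,
\begin{equation}
0\le\Wb\le5Nk\Delta^2+\tfrac12Nk\sigma^2p_0 .
\end{equation}
Taking $\Delta$ small and then the wait long proves \eq{eq:zero}. Minimizing over protocols thus cannot restore a chemical potential. This holds even at small $\Pe$, where any fixed smooth protocol gives nearly the Brownian result.

\section{Excess Chemical Potential}
We now place the fluid in contact with an ideal active gas. The pair energy is $U(r_{ij};\lambda(d_{ij}))$ with $d_{ij}=(x_i+x_j)/2$, and the forces are minus its full gradient. Across an interface, $\lambda(x)$ follows a monotone path $\gamma$ from no interaction to full interaction. The periodic box contains two such interfaces, which are mirror images. Reference~\cite{CSH} uses the path of the $k$-protocol and defines
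\begin{equation}
\tilde\mu^{\rm ex}=\De\ln(\rho_0/\rho),
\end{equation}
where $\rho_0$ and $\rho$ are the bulk densities of the ideal and interacting regions.

We follow the usual derivation of the active force balance~\cite{SolonPRL,Fily}, keeping the force due to the variation of $\lambda$. For a one-particle quantity $O_i$, write $[O](x)=L_y^{-1}\langle\sum_iO_i\,\delta(x-x_i)\rangle$. The steady current $J=[\dot x]$ is uniform and has three parts.

First, stationarity of the polarization gives $D_R[\cos\theta]=-\partial_x[\dot x\cos\theta]$. Propulsion therefore contributes $-\partial_xP_s$, where $P_s=(v/D_R)[\dot x\cos\theta]$. Second, the central pair forces are equal and opposite. They contribute $-\partial_xP_D$, where $P_D(x)$ is the normal force per unit length transmitted across the line at $x$. Third, each member of a pair feels the force $-\frac12\lambda'(d_{ij})\cdot\partial_\lambda U$ along $x$. With $P=P_s+P_D$,
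\begin{equation}
J=-\partial_xP-\frac12\Big[\sum_{j\ne i}\lambda'(d_{ij})\cdot\partial_\lambda U(r_{ij})\Big].
\label{eq:balance}
\end{equation}
Mirror symmetry sets $J=0$. Integrating across one interface, from the ideal side, gives
\begin{equation}
P_0-P=\Gamma\equiv\frac1{L_y}\Big\langle\sum_{i<j}\lambda'(d_{ij})\cdot\partial_\lambda U(r_{ij})\Big\rangle\ge0 ,
\label{eq:sum}
\end{equation}
where the sum runs over the pairs in that interface. This sum rule is exact at any density, activity and interface width. Deep in the ideal gas $P_0=\rho_0\De$, so that $\tilde\mu^{\rm ex}=\De\ln[(P+\Gamma)/(\rho\De)]$.

The pressure of the homogeneous fluid can be written with the same averages as the work. Stationarity of the potential energy gives $v\langle\boldsymbol F\cdot\hat{\boldsymbol u}\rangle=-\langle F^2\rangle$. By isotropy, $P_s=\rho\De-\rho\langle F^2\rangle/(2D_R)$. The virial formula gives $P_D=-\frac\rho4\langle\sum_jr_{ij}U'(r_{ij})\rangle$, and $-rU'=\sigma\partial_\sigma U-2k\partial_kU$. Hence
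\begin{equation}
\frac P\rho=\De-\frac{\langle F^2\rangle}{2D_R}+\frac{\sigma A_\sigma-2kA_k}{4}.
\label{eq:P}
\end{equation}
Here $A(\rho,\lambda)$ is \eq{eq:A} for a probe identical to the fluid particles. It is the slope of the insertion work at the end of a slow protocol.

For a wide interface, the bracket in \eq{eq:balance} becomes $\rho A\cdot\lambda'$. We obtain
\begin{equation}
dP(\rho,\lambda)=-\tfrac12\rho\,A(\rho,\lambda)\cdot d\lambda\quad\text{along }\gamma .
\label{eq:law}
\end{equation}
This is a closed differential equation for the density, made only of bulk measurements. Integrated from $\rho_0$, it predicts $\rho$ at any density and activity, provided the fluid stays homogeneous with $\partial_\rho P>0$ along the path. In equilibrium, $\frac12\rho A$ is the $\lambda$-derivative of the free-energy density, and \eq{eq:law} is the Gibbs--Duhem relation at constant $\mu$. Our derivation shows that it holds without a free energy.

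In a dilute fluid the integration is explicit. To first order in $\rho$, the average $A$ does not depend on how the fluid particles interact among themselves. The integral of \eq{eq:law} is then $\Gamma=\frac12\rho\Wb_\gamma$, where $\Wb_\gamma$ is the work to insert a probe along the path of the interface. To the same order,
\[
A_\sigma=\partial_\sigma\Wb_\sigma,\qquad A_k=\partial_k\Wb_k,\qquad \langle F^2\rangle=2k^2A_k,
\]
where the last identity follows from $U'^2=2k^2\partial_kU$. Combining these with eqs.~(\ref{eq:sum}) and~(\ref{eq:P}) gives our main formula,
\begin{equation}
\tilde\mu^{\rm ex}=\frac{\Wb_\gamma}{2}+\frac\sigma4\,\partial_\sigma\Wb_\sigma-\Big(\frac12+\frac{k}{D_R}\Big)k\,\partial_k\Wb_k .
\label{eq:main}
\end{equation}
It holds to first order in density, for every $\Pe$ and every stiffness. The derivatives are taken at fixed $\rho$, $v$ and $D_R$. The contact densities are thus determined by insertion works alone.

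In the Brownian limit, $D_R\to\infty$ at fixed $\De$, all slow works equal $\Wb=\rho\De\int(1-e^{-U/\De})\,d^2r$. This is $\sigma^2$ times a function of $k\sigma^2$, so $\sigma\partial_\sigma\Wb=2\Wb+2k\partial_k\Wb$. Equation~(\ref{eq:main}) then reduces to the equilibrium identity $\tilde\mu^{\rm ex}=\Wb$.

In the persistent gas, the term in $k/D_R$ exceeds the others by a factor of order $\Pe$. Using \eq{eq:Akin},
\begin{equation}
\tilde\mu^{\rm ex}\simeq-\frac{\rho\sigma^2}{4D_R}\langle w^2I_2\rangle\;\xrightarrow{\ \zeta\to0\ }\;-\phi\De .
\label{eq:neg}
\end{equation}
The hard-disk value reflects the known reduction of the swim pressure by the factor $1-\phi$~\cite{Takatori}.

For every stiffness, then, $\tilde\mu^{\rm ex}$ falls with density while the work rises. For hard disks their ratio is $\tilde\mu^{\rm ex}/\Wb_\sigma\simeq-\pi^2\Pe/32$. These are the opposite trends seen in ref.~\cite{CSH}, obtained here for an interface with no density spikes. Collisions lower the swim pressure, so the interacting fluid must be denser to balance the ideal gas. Smoothing the interface cannot remove this effect.

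The path enters \eq{eq:main} only through $\Wb_\gamma/2$, and this has a direct consequence. Suppose that, moving in the $+x$ direction, the interaction is switched on by a wide $k$-interface and off by a wide $\sigma$-interface. Integrating \eq{eq:balance} around the box gives, at leading order in density,
\begin{equation}
J=\frac{\rho}{2L_x}\big(\Wb_\sigma-\Wb_k\big).
\label{eq:J}
\end{equation}
By \eq{eq:stiff}, this is nonzero for stiff persistent particles. No function of the bulk state can then predict, by its equality on both sides, that the flow stops for every wide interface. Contact-dependent chemical potentials~\cite{Guioth} and interaction-induced ratchet currents~\cite{Metzger} are known in other settings. Equation~(\ref{eq:J}) ties both to a difference of two insertion works.

\section{Summary}
The insertion work of an active fluid is not a chemical potential, and monotone protocols can make it as small as we please. It still determines diffusive contact. Across a wide interface, its slope and the pressure fix the density through \eq{eq:law}. In a dilute fluid, \eq{eq:main} gives the densities from work measurements alone and accounts for the opposite trends found in simulations. In the persistent gas we also obtained the mean work, and found an exponential tail for one protocol and an algebraic tail for the other.

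The vanishing minimum and the sum rule are exact. The other results are leading-order derivations under the approximations listed in the Setup, and we have not bounded their corrections or tested them by simulation. In particular, the main interface simulated in ref.~\cite{CSH} is one diameter wide, so only the sum rule applies to it quantitatively. Wider interfaces would test \eq{eq:law}, and two unequal ones would test the current~(\ref{eq:J}).

\end{document}
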